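\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[sort]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Convergence Rates and Rapid Mixing of Data Augmentation for
High-Dimensional Student's $t$ Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be the posterior density for a regression with $n$ observations,
$p$ covariates and a $d$-dimensional response, under Student's $t$ errors
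with $\nu>0$ degrees of freedom and the independence Jeffreys prior. This
density is not log-concave. It is usually explored with a data
augmentation (DA) algorithm or its Haar PX-DA variant, for which the
available convergence results are qualitative. We determine the
convergence rates of both algorithms, to any prescribed accuracy, as soon
as $n$ exceeds a constant multiple of $p$. When the errors really are
Student's $t$ and the design is, for example, Gaussian, the norms of the
two Markov operators are close to $(d+2)/(\nu+d+2)$ and $2/(\nu+d+2)$.
These are the fractions of missing information. Moreover, both chains mix
in $O(\log^2 n)$ iterations from any starting value within polynomial
distance of the truth. The results allow fixed designs, misspecified
errors from a scale mixture of normals, and a small fraction of arbitrary
outliers, and the constants are polynomial in $d$. We also show that, for
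every data set, parameter expansion multiplies the spectral gap by at most
$\{n(\nu+d)-2\}/(n\nu-2)$. This factor is asymptotically attained.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the regression model
\[
 y_i=\beta^Tx_i+\Sigma^{1/2}\eps_i,\qquad i=1,\dots,n,
\]
with responses $y_i\in\R^d$, covariates $x_i\in\R^p$, an unknown
$p\times d$ matrix $\beta$ and an unknown positive definite matrix
$\Sigma$. Let $X$ and $y$ be the matrices with rows $x_i^T$ and $y_i^T$.
In the standard robust Bayesian analysis the errors are modeled as iid
$d$-variate Student's $t$ with a fixed number $\nu>0$ of degrees of
freedom, and the prior density is $(\det\Sigma)^{-(d+1)/2}$. We use the
parameter $\theta=(\beta,\Omega)$, where $\Omega=\Sigma^{-1}$, and write
\[
 k=\nu+d,\quad \alpha=\frac k2,\quad
 r_i=\Omega^{1/2}(y_i-\beta^Tx_i),\quad q_i=\nu+|r_i|^2,\quad
 w_i=\frac{k}{q_i}.
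\]
Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|$ is
an operator norm, and $\av$ denotes an average over $i=1,\dots,n$. The
posterior density and its usual augmentation by weights
$z\in(0,\infty)^n$ are
\begin{equation}\label{eq:post}
 \pi(\theta)\propto(\det\Omega)^{\frac{n-d-1}{2}}\prod_{i=1}^nq_i^{-\alpha},
 \qquad
 \pi(\theta,z)\propto(\det\Omega)^{\frac{n-d-1}{2}}
 \prod_{i=1}^nz_i^{\alpha-1}e^{-z_iq_i/2}.
\end{equation}
Suppose that $(X:y)$ has rank $p+d$ and that $\pi$ is proper. Put
$Z=\mathrm{diag}(z)$, $\mu=(X^TZX)^{-1}X^TZy$ and
$S=(y-X\mu)^TZ(y-X\mu)$. The DA algorithm of \citet{liu96} alternates
between the two conditionals of $\pi(\theta,z)$.

\medskip\hrule\medskip
\noindent One iteration of the DA algorithm, from the state $\theta$:
\begin{enumerate}
\item Draw $z_1,\dots,z_n$ independently, with $z_i$ gamma with shape
 $\alpha$ and rate $q_i/2$.
\item Draw the new $\Omega$ from the Wishart distribution with $n-p$
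 degrees of freedom and scale $S^{-1}$.
\item Set $\beta=\mu+(X^TZX)^{-1/2}\,\Xi\,\Omega^{-1/2}$, where $\Xi$ is a
 $p\times d$ matrix of iid standard normals.
\end{enumerate}
\hrule\medskip

\noindent Write $s=\sum_iz_i$ and $\omega=z/s$. Under $\pi$, homogeneity
shows that $s$ is independent of $\omega$ and is gamma with shape $n\nu/2$
and rate $\nu/2$. The Haar PX-DA algorithm
\citep{meng99,liuwu99,hobert08,roy10} redraws $s$ from this distribution
between steps 1 and 2, keeping $\omega$ fixed. The Markov operators of the
two chains are
\[
 Kf=\E\{\E(f\mid z)\mid\theta\},\qquad K^*f=\E\{\E(f\mid\omega)\mid\theta\}.
\]
They act on the space $L_0^2$ of functions with mean zero and finite
variance under $\pi$. Both are positive and self-adjoint, and
$\|K^*\|\le\|K\|$. The norm is the geometric convergence rate of the chain
\citep{liu94,roberts01}. It also controls the Monte Carlo error for every
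square-integrable function.

Previous work asks whether these norms are below one. \citet{roy10} proved
that they are if $n<\nu+p-2$. \citet{hobert18} treated general mixing
densities under a similar restriction on $n$, and \citet{li22} allowed
missing responses. \citet{qin18} showed that $K$ and $K^*$ are trace-class
for many mixing densities that vanish rapidly at the origin. It then
follows from \citet{khare11} that some eigenvalue of $K^*$ is strictly
smaller than the corresponding eigenvalue of $K$. The gamma mixing density
behind Student's $t$ lies outside that theory, and \citet{hamura26} has
shown that in this case $K$ is not trace-class when $d=1$.
\citet{hamura24} replaced the restriction on $n$ by a milder condition on
the data. None of these results says how fast the chains converge on a
large data set, or how much is gained by parameter expansion.

There is a long-standing heuristic answer. If the joint posterior were
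Gaussian, then $\|K\|$ would be the rate of the corresponding EM algorithm,
which is the largest fraction of missing information
\citep{dempster77,meng97,sahu99}. But $\|K\|$ is a worst case over the
whole state space, and a trap of exponentially small posterior mass is
enough to make it nearly one. Student likelihoods can have such traps; see
\citet{agrawal26} for the case of a known scale. Rigorous bounds for DA
algorithms with $n$ and $p$ both large have been obtained for regression
models with log-concave likelihoods \citep{qin19,lee24,ascolani25,cui25}.
Without log-concavity, \citet{ascolani24} used the Bernstein--von Mises
theorem to bound mixing times of Gibbs samplers from warm starts, with a
fixed number of global parameters. \citet{nickl24} used local
log-concavity to analyze suitably initialized Langevin algorithms.

In this paper we show that the heuristic is correct for the operator norm
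itself, even when $p$ is a small constant fraction of $n$. Here is a
special case of our main result, Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:main}
Suppose that the errors are Student's $t$ with $\nu$ degrees of freedom,
and that the covariates are iid nondegenerate Gaussian vectors independent
of the errors, with or without an intercept. For each $\zeta\in(0,1)$
there is a number $L$, bounded for fixed $\nu$ by a polynomial in
$d/\zeta$, with the following property. If $n\ge Lp$, then with probability
at least $1-12e^{-n/L}$,
\[
 \Big|\,\|K\|-\frac{d+2}{\nu+d+2}\Big|\le\zeta
 \qquad\text{and}\qquad
 \Big|\,\|K^*\|-\frac{2}{\nu+d+2}\Big|\le\zeta .
\]
On the same event, both chains are within $1/4$ of $\pi$ in total variation
after $L\log^2n$ iterations, from every starting value $\theta_0$ with
$R(\theta_0)\le\log n$, where $R$ is defined in \eqref{eq:R}.
\end{corollary}

There is no restriction on $\nu$, so Cauchy errors are included. The
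condition $n\ge Lp$ is optimal up to the value of $L$, since the algorithms
are not defined unless $n\ge p+d$.

The proof has three ingredients. First, a state $\theta$ can affect the
norm only if there is a $z$ that is typical given $\theta$, and given which
$\theta$ is typical. Such a state nearly solves the likelihood equations.
This observation replaces the usual drift condition. Second, on a convex
set containing all these states, the Brascamp--Lieb and Cram\'er--Rao
inequalities combine to give exactly the fraction of missing information.
Third, we locate all the approximate solutions of the likelihood equations.
Here we follow the strategy of \citet{mei18}, which compares the empirical
and population surfaces uniformly.

Section~\ref{sec:main} states the main result. Section~\ref{sec:det} proves
a bound on the norms that applies to arbitrary data, and
Section~\ref{sec:surface} verifies its hypotheses. The rates are derived in
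Section~\ref{sec:rates} and the mixing time in Section~\ref{sec:mix}.
Section~\ref{sec:haar} compares the two algorithms on arbitrary data. Two
standard concentration arguments are given in the Appendix.

\section{Main Result}
\label{sec:main}

We fit the Student model but do not assume that it is correct. Let $\tau$
be a positive random variable with $\E\sqrt\tau<\infty$, and let
$\eps\mid\tau\sim\mathrm N_d(0,I/\tau)$. Let $\eps_1,\dots,\eps_n$ be iid
copies of $\eps$. The design $X$ is fixed. Our assumptions involve a
constant $\kappa\ge1$ and a small number $\Delta>0$.
\begin{enumerate}
\item[(A1)] $X$ has rank $p\le\Delta^2n$. Whenever $\av(x_i^Tb)^2=1$, we
have, for all $T\subset\{1,\dots,n\}$ and $t>0$,
\[
 \frac1n\sum_{i\in T}(x_i^Tb)^2\le\kappa\Big(\sqrt{\#T/n}+\Delta\Big),
 \qquad
 \frac1n\#\{i:|x_i^Tb|\le t\}\le\kappa(t+\Delta).
\]
\item[(A2)] For some $(\beta^\circ,\Sigma^\circ)$, we have
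$y_i=(\beta^\circ)^Tx_i+(\Sigma^\circ)^{1/2}\eps_i$ for all but at most
$\Delta n$ indices. The exceptional indices and responses are arbitrary,
and may depend on $\eps_1,\dots,\eps_n$.
\end{enumerate}
Condition (A1) is invariant under invertible linear maps of the covariates.
The next result, proved in the Appendix, therefore covers the designs in
Corollary~\ref{cor:main}.

\begin{proposition}\label{prop:design}
Let the $x_i$ be iid with $\E x_ix_i^T=I$ and sub-Gaussian norm at most
$\kappa_0$. Suppose that $P(|b^Tx_i|\le t)\le\kappa_0t$ for all unit $b$
and all $t>0$. Then there are $\kappa$ and $\Delta_0>0$, depending only on
$\kappa_0$, such that {\rm(A1)} holds with probability at least
$1-5e^{-\Delta^2n}$ whenever $\sqrt{p/n}\le\Delta\le\Delta_0$.
\end{proposition}

By monotonicity there is a unique $\sigma>0$ for which
$U=|\eps|^2/(\nu\sigma^2+|\eps|^2)$ has mean $d/k$. Define
\[
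 \chi=\frac{k}{\nu d}\,\E\{U(1-U)\},\qquad
 \lambda=\max\{2\chi,\,1-\nu\chi\},\qquad
 \lambda^*=\max\{2\chi,\,1-k\chi\}.
\]
To measure how bad a starting value is, put
$\tilde\Sigma=(\Sigma^\circ)^{-1/2}\Sigma(\Sigma^\circ)^{-1/2}$ and
\begin{equation}\label{eq:R}
 R(\theta)=\log\Big(2+n^{-1/2}\big|X(\beta-\beta^\circ)(\Sigma^\circ)^{-1/2}\big|
 +\|\tilde\Sigma\|+\|\tilde\Sigma^{-1}\|\Big).
\end{equation}

\begin{theorem}\label{thm:main}
There are an absolute constant $A$ and a constant $C_0$, depending only on
$\nu$, $\kappa$ and the law of $\tau$, such that the following holds with
$L=C_0d^A$. Assume {\rm(A1)} and {\rm(A2)} with $\Delta\le1/L$. Then, with
probability at least $1-7e^{-\Delta^2n}$, the matrix $(X:y)$ has rank
$p+d$, the posterior is proper, and:
\begin{enumerate}
\item[(a)] $\|K^*\|\le\|K\|\le1-1/L$, and
\[
 \big|\,\|K\|-\lambda\big|\le L\Delta^{1/10},\qquad
 \big|\,\|K^*\|-\lambda^*\big|\le L\Delta^{1/10}.
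\]
\item[(b)] Let $\theta_0$ be any starting value, let $\zeta\in[1/n,1)$, and
put $\Lambda=\log n+R(\theta_0)$. Both chains are within $\zeta$ of $\pi$
in total variation after $m$ iterations, provided that
\[
 m\ge L\Lambda\{\log(n\Lambda)+1/\zeta\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If the errors are Student's $t$ with $\nu$ degrees of freedom, then
$\sigma=1$, $U$ is $\mathrm{Beta}(d/2,\nu/2)$, and $\chi=1/(k+2)$. Hence
Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:design}.
\end{remark}

\begin{remark}
The dimension $d$ may grow as a small power of $n/p$. We have not optimized
the exponents $A$ and $1/10$. The second inequality in {\rm(A1)} is meant
for continuous covariates and an intercept. It excludes dummy variables
with many zeros.
\end{remark}

\section{A bound in terms of approximate stationary points}
\label{sec:det}

In this section the data are fixed, $(X:y)$ has rank $p+d$, and $\pi$ is
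proper. Probabilities refer to $\pi(\theta,z)$. We call $\theta$
\emph{$\delta$-stationary} if
\begin{equation}\label{eq:stat}
 \|\av w_ir_ir_i^T-I\|\le\delta
 \quad\text{and}\quad
 |\av w_ix_i^TBr_i|\le\delta\,(\av w_i|B^Tx_i|^2)^{1/2}
 \ \text{ for all }B\in\R^{p\times d}.
\end{equation}
For $\delta=0$ these are the likelihood equations.

\begin{lemma}\label{lem:typ}
There is an absolute constant $C_1$ such that, if $0<\delta\le1/4$ and
$\delta^4n\ge C_1pk$, there are sets $\cN_1,\cN_2$ of pairs $(\theta,z)$
with the following properties. For all $\theta$ and $z$,
\[
 P(\cN_1\mid\theta)\le2\delta,\qquad
 P(\cN_2\mid z)\le\delta':=3e^{-\delta^3n/C_1}\le\delta,
\]
and $\theta$ is $\delta$-stationary whenever
$(\theta,z)\notin\cN_1\cup\cN_2$.
\end{lemma}

\begin{proof}
Let $B=(\av w_ix_ix_i^T)^{-1}\av w_ix_ir_i^T$ and $a=\av w_i|B^Tx_i|^2$.
By Cauchy--Schwarz, the second condition in \eqref{eq:stat} holds for all
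matrices if it holds for this one, which depends only on $\theta$. Let
$\cN_1$ be the set on which at least one of the following fails:
\[
 |\av(z_i-w_i)r_ir_i^T|\le\frac\delta2,\qquad
 |\av(z_i-w_i)x_i^TBr_i|\le\frac{\delta\sqrt a}2,\qquad
 \av z_i|B^Tx_i|^2\le\frac a\delta.
\]
Given $\theta$, the $z_i$ are independent with means $w_i$ and variances
$w_i^2/\alpha$. Since $w_i|r_i|^2\le k$, the first two left-hand sides have
second moments at most $2k/n$ and $2a/n$. Markov's inequality gives
$P(\cN_1\mid\theta)\le16k/(n\delta^2)+\delta\le2\delta$.

Given $z$, the matrix $W=S^{1/2}\Omega S^{1/2}$ is standard Wishart with
$n-p$ degrees of freedom, and $\Xi=(X^TZX)^{1/2}(\beta-\mu)\Omega^{1/2}$
has iid standard normal entries. Put
\[
 \cN_2=\{\|W/n-I\|>\delta/4\}\cup\{|\Xi|^2>\delta^3n/4\}.
\]
The singular values of an $m\times d$ standard Gaussian matrix lie within
$\sqrt d+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$
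\citep{davidson01}. Also $P(|\Xi|^2>t)\le2^{pd/2}e^{-t/4}$. These bounds
give $P(\cN_2\mid z)\le\delta'$ for a suitable $C_1$, and
$\delta'\le3e^{-1/\delta}\le\delta$.

Finally, the normal equations for $\mu$ yield
\[
 \sum_iz_ir_ir_i^T=\Omega^{1/2}S\Omega^{1/2}+\Xi^T\Xi,\qquad
 \sum_iz_ix_i^TBr_i=-\tr\{B^T(X^TZX)^{1/2}\Xi\}.
\]
The matrices $\Omega^{1/2}S\Omega^{1/2}$ and $W$ have the same eigenvalues.
So, outside $\cN_1\cup\cN_2$, we have
$\|\av z_ir_ir_i^T-I\|\le\delta/2$ and
$|\av z_ix_i^TBr_i|\le(a/\delta)^{1/2}\delta^{3/2}/2=\delta\sqrt a/2$.
Replacing $z_i$ by $w_i$ gives \eqref{eq:stat}.
\end{proof}

Let $\xi=(B,\Psi)$ be a direction in the parameter space, with $\Psi$
symmetric and $|\xi|^2=|B|^2+|\Psi|^2$. With $e_i=y_i-\beta^Tx_i$ and
$b_i=B^Tx_i$, the first two derivatives of $q_i$ along $\xi$ are
\[
 q_i'=e_i^T\Psi e_i-2b_i^T\Omega e_i,\qquad
 q_i''=2b_i^T\Omega b_i-4b_i^T\Psi e_i.
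\]
Put $\ell_i=q_i'/q_i$ and define the quadratic forms
\begin{gather*}
 J[\xi]=\alpha\sum_i\ell_i^2,\qquad
 J^*[\xi]=\min_{t\in\R}\,\alpha\sum_i(\ell_i-t)^2,\\
 H[\xi]=\frac{n-d-1}{2}\tr\{(\Omega^{-1}\Psi)^2\}
 +\alpha\sum_i\frac{q_i''}{q_i}-J[\xi].
\end{gather*}
Thus $H$ is the Hessian of $-\log\pi(\theta)$, $J$ is the missing
information, and $J+H$ is the complete-data information.

We use two classical inequalities for a probability density proportional to
$e^{-V}$ on an open convex set, where $V$ has positive definite Hessian $H$.
The first is $\Var(h)\le\E(\nabla h^TH^{-1}\nabla h)$ \citep{brascamp76}.
The second is the Bakry--\'Emery logarithmic Sobolev inequality
\citep{bakry14}: if $H\ge aI$ and $h>0$, then
$\E(h\log h)-\E h\log\E h\le(2a)^{-1}\E(|\nabla h|^2/h)$.

\begin{theorem}\label{thm:det}
Let $\delta$ be as in Lemma~\ref{lem:typ}. Let $G$ be an open convex set
that contains every $\delta$-stationary point and on which $H$ is positive
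definite. Then $\pi(G^c)\le2\delta'$. If $J\le t(J+H)$ on $G$ for some
$t<1$, then
\[
 1-\|K\|\ge(1-12\delta)(1-t).
\]
The same statement holds with $J^*$ and $K^*$ in place of $J$ and $K$.
\end{theorem}

\begin{proof}
The event $\{\theta\notin G\}$ is contained in $\cN_1\cup\cN_2$. Hence
$(1-2\delta)\pi(G^c)\le P(\cN_2)\le\delta'$, which proves the first claim
and shows that $\pi(G)\ge1/2$.

Let $g$ be a bounded function of $z$ with mean zero and variance one, and
put $h=\E(g\mid\theta)$. The norm $\|K\|$ is the supremum of $\E h^2$ over
such $g$. The same is true of $\|K^*\|$ if $g$ is restricted to be a
function of $\omega$. Put $h_c=h1_{G^c}$. By Cauchy--Schwarz and
Lemma~\ref{lem:typ},
\[
 \E h_c^2=\E(h_cg)\le\E(|h_c|1_{\cN_1}|g|)+\E(|h_c||g|1_{\cN_2})
 \le(\sqrt{2\delta}+\sqrt\delta)(\E h_c^2)^{1/2}.
\]
Therefore $\E h_c^2\le6\delta$.

Given $\theta$, the variables $\gamma_i=z_iq_i/2$ are iid
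$\mathrm{Gamma}(\alpha,1)$, and
\begin{equation}\label{eq:score}
 \nabla h\cdot\xi=\E\Big\{g\sum_i(\alpha-\gamma_i)\ell_i\,\Big|\,\theta\Big\}.
\end{equation}
This gives the Cram\'er--Rao bound
$(\nabla h\cdot\xi)^2\le J[\xi]\Var(g\mid\theta)$. Given $\theta$, the
vector $\omega$ is a function of $\gamma/\sum_i\gamma_i$, which is
independent of $\sum_i\gamma_i$. So, if $g$ is a function of $\omega$, we
may subtract a constant from all the $\ell_i$ in \eqref{eq:score}, and the
bound holds with $J^*$. In either case, on $G$,
\[
 \nabla h^TH^{-1}\nabla h\le\frac{t}{1-t}\Var(g\mid\theta).
\]
Apply the Brascamp--Lieb inequality to $\pi$ conditioned on $G$. Since
$\E(h1_G)=-\E h_c$ and $\E\Var(g\mid\theta)=1-\E h^2$, we obtain
\[
 \E h^2\le\E h_c^2+\frac{(\E h_c)^2}{\pi(G)}+\frac{t}{1-t}(1-\E h^2)
 \le12\delta+\frac{t}{1-t}(1-\E h^2).
\]
Rearranging gives $1-\E h^2\ge(1-12\delta)(1-t)$.
\end{proof}

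\section{The likelihood surface}
\label{sec:surface}

In Sections~\ref{sec:surface}--\ref{sec:mix}, $C$ denotes a quantity of the
form $C_0d^A$, as in Theorem~\ref{thm:main}, whose value may change from
line to line. The letter $c$ denotes the reciprocal of such a quantity, and
$O(t)$ is a term bounded in absolute value by $Ct$. We use the assumption
$\Delta\le c$ finitely many times without comment.

We first show that $c\le\sigma\le C$. Each coordinate of $\eps$ has a
density bounded by $\E\sqrt\tau$, so
\[
 \frac\nu k=\E(1-U)\le\E\sqrt\tau\int_\R\frac{\nu\sigma^2}{\nu\sigma^2+u^2}\,du
 \le C\sigma.
\]
For the other bound, choose $t>0$ with $P(\tau<t)\le1/(2\nu+2)\le d/(2k)$.
Then $d/k=\E U\le d/(2k)+d/(t\nu\sigma^2)$, so $\sigma\le C$.

Both chains are equivariant under invertible linear maps of the covariates
and of the responses, and under $y\mapsto y-X\beta^\circ$. We may therefore
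assume that
\[
 X^TX=nI,\qquad\beta^\circ=0,\qquad\Sigma^\circ=I,\qquad\sigma=1.
\]
The last normalization replaces $\tau$ by $\sigma^2\tau$ and changes $R$ by
$O(1)$. We still have $\E\sqrt\tau\le C$ and $P(\tau\ge c)\ge1/2$. It
follows that $c\le|\eps|^2\le C$ with probability at least $c$, so
$\chi\ge c$.

\begin{lemma}\label{lem:pop}
Let $\Omega$ be positive definite and $m\in\R^d$. Put
$r=\Omega^{1/2}\eps-m$ and $w=k/(\nu+|r|^2)$. Then
\[
 -\E(w\,m^Tr)\ge\frac{c\,|m|^2}{1+\tr\Omega+|m|^2}.
\]
Moreover, $1-2\chi\ge c$.
\end{lemma}

\begin{proof}
Write $w=k\int_0^\infty e^{-u(\nu+|r|^2)}du$. Given $\tau$, the vector $r$
is $\mathrm N_d(-m,\Omega/\tau)$, and completing the square gives
\[
 -\E(w\,m^Tr\mid\tau)=k\int_0^\infty m^T(I+2u\Omega/\tau)^{-1}m\;
 \E\big(e^{-u(\nu+|r|^2)}\mid\tau\big)\,du .
\]
The integrand is non-negative. If $\tau\ge c$ and
$u\le(\nu+|m|^2+2\tr\Omega/c)^{-1}$, it is at least $|m|^2/(2e)$ by
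Jensen's inequality. This proves the first claim. For the second, take
$\Omega=I$, divide by $|m|^2$, and let $m\to0$. The left side tends to
$\E w-2\E(wU)/d$, where now $w=k(1-U)/\nu$. This limit equals $1-2\chi$.
\end{proof}

The next lemma is a standard consequence of Vapnik--Chervonenkis theory.
Its proof is in the Appendix.

\begin{lemma}\label{lem:vc}
Let $V_1,\dots,V_n$ be independent. Let
$\varphi_\vartheta=(P_1/P_2)1\{P_3\ge0\}$, where the $P_j$ are polynomials
of degree at most $10$ in $\vartheta\in\R^D$ whose coefficients are
functions of $V$. Suppose that $P_2>0$ and $|\varphi_\vartheta|\le M$ for
all $\vartheta$ in some set. Then, with probability at least $1-e^{-nt^2}$,
uniformly on that set,
\[
 \big|\av\{\varphi_\vartheta(V_i)-\E\varphi_\vartheta(V_i)\}\big|
 \le C_2M\big(\sqrt{D/n}+t\big),
\]
where $C_2$ is an absolute constant.
\end{lemma}

We apply it to seven families of functions of one observation $(x,y)$, from
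which we drop the subscript $i$:
\begin{enumerate}
\item[(i)] $1\{|v^Ty-b^Tx|\le t\}$, for all $v$, $b$ and $t$;
\item[(ii)] $w(v^Tr)^2$ and $w\,x^TBr$, for all $\theta$, $|v|=1$ and
 $|B|\le1$;
\item[(iii)] $w$, $\ell^2$, $(\ell-\tr\Psi/k)^2$ and $q''/q$, for all
 $\beta$, $|\Omega-I|\le1/2$ and $|\xi|\le1$.
\end{enumerate}

\begin{lemma}\label{lem:lln}
With probability at least $1-7e^{-\Delta^2n}$, every member $\varphi$ of
these families satisfies
\[
 \av\varphi(x_i,y_i)=\av\E\varphi(x_i,\eps)+O(\Delta^{1/3}).
\]
\end{lemma}

\begin{proof}
Each $\varphi$ is bounded by $C(1+|B^Tx|^2)$, where $B=0$ if $B$ does not
appear. Applying (A1) to the columns of $B$ gives
\begin{equation}\label{eq:ui}
 \frac1n\sum_{i\in T}(1+|B^Tx_i|^2)\le C\big(\sqrt{\#T/n}+\Delta\big),
 \qquad|B|\le1.
\end{equation}
Hence replacing the exceptional $y_i$ by $\eps_i$ costs $O(\Delta^{1/2})$.
There are at most $\Delta^{2/3}n$ indices with $|B^Tx_i|^2>\Delta^{-2/3}$,
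so deleting them from both sides costs $O(\Delta^{1/3})$. The truncated
functions are bounded by $C\Delta^{-2/3}$ and have the form required in
Lemma~\ref{lem:vc}, with $D\le Cp$. (In (ii) we use $\Omega^{1/2}$ and
$\beta\Omega^{1/2}$ as parameters.) Now take $t=\Delta$ in that lemma.
\end{proof}

From now on we work on the event of Lemma~\ref{lem:lln} and put
$\delta=\Delta^{1/3}$. Since $\delta^4n\ge\Delta^{-2/3}p\ge C_1pk$, this
value of $\delta$ is admissible in Lemma~\ref{lem:typ}.

\begin{lemma}\label{lem:land}
The matrix $(X:y)$ has rank $p+d$ and $\pi$ is proper. Every
$\delta$-stationary point lies in a ball
\[
 G=\{\theta:|\beta|^2+|\Omega-I|^2<(C\delta)^2\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: most residuals are not small.} Let $|v|^2+|b|^2=1$ and
$t\le1/4$. We claim that
\begin{equation}\label{eq:sb}
 \av P(|v^T\eps-b^Tx_i|\le t)\le C(\sqrt t+\Delta).
\end{equation}
If $|v|\ge1/2$, this holds because $v^T\eps$ has density at most $C$.
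Otherwise $|b|\ge1/2$, and by (A1) at most $C(\sqrt t+\Delta)n$ indices
have $|b^Tx_i|\le\sqrt t$. For the other indices the probability is at most
$2\sqrt t$, because a symmetric unimodal density is at most $1/(2|u|)$ at
the point $u$. (If $v=0$, the probability is zero.) This proves
\eqref{eq:sb}.

By Lemma~\ref{lem:lln}, there is therefore a number $t_0=c$ such that, for
every unit vector $(v,b)$, at most $\nu n/(8k)$ indices have
$|v^Ty_i-b^Tx_i|\le t_0$. In particular, $(X:y)$ has full rank. Put
$M=\beta\Omega^{1/2}$ and $\Upsilon=\|\Omega+M^TM\|$. Since
$v^Tr_i=(\Omega^{1/2}v)^Ty_i-(Mv)^Tx_i$, taking $v$ to be a top eigenvector
of $\Omega+M^TM$ shows that, for every $\theta$,
\begin{equation}\label{eq:res}
 |r_i|^2>t_0^2\,\Upsilon\quad\text{for all but at most }\nu n/(8k)\text{ indices.}
\end{equation}
In the coordinates $(M,\Omega)$, the unnormalized posterior density is thus
at most a constant times
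\[
 (\det\Omega)^{(n-p-d-1)/2}\,(1+\Upsilon)^{-n(k-\nu/8)/2}.
\]
By scaling, the integral of the first factor over $\{\Upsilon\le u\}$ is a
finite constant times $u^{nd/2}$. As $k-\nu/8>d$, the posterior is proper.

\emph{Step 2: stationary points are bounded.} Let $\theta$ be
$\delta$-stationary. Take the trace in \eqref{eq:stat} and use
$w_i(\nu+|r_i|^2)=k$ to get $\av w_i\ge1-d\delta/\nu\ge1/2$. On the other
hand, \eqref{eq:res} gives $\av w_i\le1/8+k/(t_0^2\Upsilon)$. Hence
$\Upsilon\le C$. It follows that $\tr\Omega\le C$ and $a:=|M|\le C$.

\emph{Step 3: $M$ is small.} Suppose that $a>0$ and put $m_i=M^Tx_i$, so
that $\av|m_i|^2=a^2$. Use \eqref{eq:stat} with $B=M/a$; its right side is
at most $\delta\sqrt{k/\nu}$. Lemmas~\ref{lem:lln} and \ref{lem:pop} then
give
\[
 \frac1a\av\frac{|m_i|^2}{1+|m_i|^2}\le C\delta.
\]
At most $n/(16\kappa^2)$ indices have $|m_i|^2>16\kappa^2a^2$. By (A1),
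they contribute at most $a^2/2$ to $\av|m_i|^2$. So the left side of the
display is at least $(a/2)/(1+16\kappa^2a^2)\ge ca$, and $a\le C\delta$.

\emph{Step 4: $\Omega$ is close to $I$.} We compare extreme eigenvalues, in
the spirit of the uniqueness proofs for $M$-estimators of scatter
\citep{maronna76,kent91}. The function $r\mapsto k(v^Tr)^2/(\nu+|r|^2)$ is
$C$-Lipschitz and $\av|m_i|\le a$. Hence \eqref{eq:stat},
Lemma~\ref{lem:lln} and Step~3 give
\[
 \E\frac{k(v^T\Omega^{1/2}\eps)^2}{\nu+\eps^T\Omega\eps}=1+O(\delta)
 \qquad\text{for all unit }v.
\]
Let $\phi(t)=(k/d)\,\E\{t|\eps|^2/(\nu+t|\eps|^2)\}$. Take $v$ to be an
eigenvector for the largest, and then for the smallest, eigenvalue of
$\Omega$. By spherical symmetry,
\[
 \phi(\lambda_{\max}(\Omega))\le1+C\delta,\qquad
 \phi(\lambda_{\min}(\Omega))\ge1-C\delta.
\]
The function $\phi$ is increasing, $\phi(1)=1$, and
$\phi'\ge\nu\chi/4\ge c$ on $(0,2]$. Therefore $|\Omega-I|\le C\delta$, and
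then $|\beta|\le2a\le C\delta$.
\end{proof}

Decompose $\Psi=\Psi_0+tI$ with $\tr\Psi_0=0$, and define
\begin{gather*}
 J_0[\xi]=2\chi|B|^2+(1-\nu\chi)\Big(\frac{|\Psi_0|^2}{d+2}+\frac{dt^2}{2}\Big),
 \qquad J_0^*[\xi]=J_0[\xi]-\frac{d^2t^2}{2k},\\
 H_0[\xi]=|B|^2+\frac{|\Psi|^2}{2}-J_0[\xi].
\end{gather*}

\begin{lemma}\label{lem:info}
Uniformly over $\theta\in G$ and $|\xi|\le1$, we have
$\av w_i=1+O(\Delta^{1/6})$ and
\[
 \frac{J[\xi]}n=J_0[\xi]+O(\Delta^{1/6}),\quad
 \frac{H[\xi]}n=H_0[\xi]+O(\Delta^{1/6}),\quad
 \frac{J^*[\xi]}n\le J_0^*[\xi]+C\Delta^{1/6}.
\]
Moreover, $H[\xi]\ge cn|\xi|^2$ on $G$.
\end{lemma}

\begin{proof}
Regard each function in (iii) as a function of $(e,\Omega)$, where
$e=y-\beta^Tx$. For $|\Omega-I|\le1/2$, the function and its gradient are
bounded by $C(1+|B^Tx|^2)$. Moving $\theta\in G$ to $(0,I)$ therefore
changes the $i$th term by at most
\[
 C(1+|B^Tx_i|^2)\min\{1,\,|\beta^Tx_i|+\delta\}.
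\]
At most $C\delta n$ indices have $|\beta^Tx_i|>\delta^{1/2}$. By
\eqref{eq:ui}, the average change is $O(\delta^{1/2})=O(\Delta^{1/6})$. In
view of Lemma~\ref{lem:lln}, it remains to compute expectations at $(0,I)$.

There $w=k(1-U)/\nu$, $\E U=d/k$ and $\E U^2=d(1-\nu\chi)/k$. The direction
$u=\eps/|\eps|$ is uniform on the sphere and independent of $U$, and
\[
 \E(u^T\Psi u)^2=\frac{2|\Psi|^2+(\tr\Psi)^2}{d(d+2)}.
\]
Terms that are odd in $\eps$ have mean zero. Hence
\[
 \E w_i=1,\qquad \E\ell_i=\frac{\tr\Psi}{k},\qquad
 \alpha\E\frac{q_i''}{q_i}=|b_i|^2,
\]
and
\[
 \alpha\E\ell_i^2=2\chi|b_i|^2+(1-\nu\chi)\frac{2|\Psi|^2+(\tr\Psi)^2}{2(d+2)}.
\]
Since $\av|b_i|^2=|B|^2$, this gives the stated approximations. For $J^*$,
we center the $\ell_i$ at $\tr\Psi/k$. Finally,
\[
 H_0[\xi]\ge(1-2\chi)|B|^2+\frac{|\Psi_0|^2}{6}+\frac{\nu\chi dt^2}{2}\ge c|\xi|^2
\]
by Lemma~\ref{lem:pop} and the bound $\chi\ge c$.
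\end{proof}

\section{The convergence rates}
\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\eta=\Delta^{1/10}$.

\emph{Upper bounds.} The forms $J_0$, $J_0^*$ and $H_0$ are diagonal in the
decomposition $(B,\Psi_0,t)$. On the three components, the ratio
$J_0/(J_0+H_0)$ equals
\[
 2\chi,\qquad\frac{2(1-\nu\chi)}{d+2},\qquad1-\nu\chi.
\]
The ratio $J_0^*/(J_0^*+H_0)$ has the same first two values, and its third
value is $1-k\chi$. The middle value is at most $1-\nu\chi$, and it equals
the convex combination $\frac{d}{d+2}\,2\chi+\frac2{d+2}(1-k\chi)$. So the
largest ratios are $\lambda$ and $\lambda^*$, and
$\lambda^*\le\lambda\le1-c$. By Lemma~\ref{lem:info},
$J\le(\lambda+C\eta)(J+H)$ and $J^*\le(\lambda^*+C\eta)(J^*+H)$ on $G$.
Lemma~\ref{lem:land} and Theorem~\ref{thm:det} now give
\[
 \|K\|\le\lambda+C\eta\le1-c,\qquad\|K^*\|\le\lambda^*+C\eta,\qquad
 \pi(G^c)\le6e^{-\Delta n/C_1}\le2\delta.
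\]

For the lower bounds we use two test functions in the inequalities
\begin{equation}\label{eq:ray}
 (1-\|K\|)\Var(f)\le\E\Var(f\mid z),\qquad
 (1-\|K^*\|)\Var(f)\le\E\Var(f\mid\omega).
\end{equation}
Since the gaps are positive, truncation shows that $f$ has finite variance
whenever one of the right-hand sides is finite. We also need a lower bound
on the variance. Suppose that $\theta$ is written in coordinates
$(t,\theta')$, and that the conditional density of $t$ given $\theta'$ is
$e^{-V(t)}$, with $V'$ and $V''$ bounded. Conditionally on $\theta'$,
integration by parts gives $\E V'=0$, $\E(V')^2=\E V''$ and
$\E\partial_tf=\E(fV')$. Two applications of Cauchy--Schwarz then give
\begin{equation}\label{eq:cr}
 (\E\,\partial_tf)^2\le\Var(f)\,\E V''
\end{equation}
for every $f$ of finite variance that is Lipschitz in $t$.

\emph{The scale.} Take $f=\log\det\Omega$, $t=f/d$ and
$\theta'=(\beta,e^{-t}\Omega)$. The measure
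$(\det\Omega)^{-(d+1)/2}d\Omega$ is scale invariant. So, with
$u_i=|r_i|^2/q_i$, we have $V'=\alpha\sum_iu_i-nd/2$ and
$V''=\alpha\sum_iu_i(1-u_i)$. Since $\E V'=0$ and
$\alpha\sum_iu_i^2=J[(0,\Omega)]$, Lemma~\ref{lem:info} gives
\[
 \E V''=nd/2-\E J[(0,\Omega)]\le n(\nu\chi d/2+C\eta).
\]
By \eqref{eq:cr}, $\Var(f)\ge(1-C\eta)\,2d/(n\nu\chi)$.

Next, $f=\log\det W-\log\det(S/s)-d\log s$, where $W$ is the standard
Wishart matrix in the proof of Lemma~\ref{lem:typ}. Here $S/s$ is a
function of $\omega$, and $W$, $s$ and $\omega$ are independent. The
logarithm of a gamma variable with shape $a>1$ has variance at most
$1/(a-1)$. Bartlett's decomposition therefore gives
\[
 \Var(f\mid z)\le\frac{2d}{n-p-d-1},\qquad
 \Var(f\mid\omega)\le\frac{2d}{n-p-d-1}+\frac{2d^2}{n\nu-2}.
\]
These bounds are $(1+O(\eta))\,2d/n$ and $(1+O(\eta))\,2dk/(n\nu)$. By
\eqref{eq:ray}, $\|K\|\ge1-\nu\chi-C\eta$ and
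$\|K^*\|\ge1-k\chi-C\eta$.

\emph{A regression coefficient.} Fix unit vectors $b\in\R^p$ and
$v\in\R^d$, and let $f$ be $b^T\beta v$ truncated to $[-1,1]$. With
$\Omega$ fixed, let $t$ move $\beta$ in the direction
$B=bv^T/(v^T\Omega v)^{1/2}$. Then $V''=H[(B,0)]$. This is at most
$\sum_iw_i(x_i^Tb)^2\le Cn$ everywhere, and at most $n(1-2\chi+C\eta)$ on
$G$. Also $\partial_tf\ge0$ everywhere, and $\partial_tf\ge1-C\eta$ on $G$.
By \eqref{eq:cr},
\begin{equation}\label{eq:varb}
 \Var(f)\ge\frac{1-C\eta}{n(1-2\chi)}.
\end{equation}

To bound the conditional variance, we need a lower bound on $X^TZX$. Fix
$\theta\in G$. For every unit vector $\tilde b$,
Lemma~\ref{lem:info} gives
\[
 \av w_i(x_i^T\tilde b)^2
 =\frac{(J+H)[(\tilde bv^T,0)]}{n\,v^T\Omega v}\ge1-C\eta.
\]
Recall that $z_i=w_i\gamma_i/\alpha$. Put $T=\eta^{-2}$, and apply
Lemma~\ref{lem:vc}, with $t=\Delta^{1/2}$, to
\[
 w_i\min\{\gamma_i/\alpha,T\}\,(x_i^T\tilde b)^2\,1\{(x_i^T\tilde b)^2\le T\}.
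\]
By \eqref{eq:ui} and the bound $\E\gamma_i^2\le C$, the truncations lower
the mean of the average by at most $C(T^{-1/2}+\Delta)\le C\eta$. The
deviation in Lemma~\ref{lem:vc} is at most $CT^2\Delta^{1/2}=C\eta$. Hence
$X^TZX\ge(1-C\eta)nI$ with conditional probability at least
$1-e^{-\Delta n}$.

Let $\mathcal E$ be the event that this inequality holds and $\theta\in G$.
Since $\Delta^2n\ge1$,
\[
 nP(\mathcal E^c)\le ne^{-\sqrt n}+6ne^{-\sqrt n/C_1}\le C/\sqrt n\le C\eta.
\]
The matrix $\mu$ is a function of $\omega$, and
\[
 b^T(\beta-\mu)v=N\,\{b^T(X^TZX)^{-1}b\cdot v^T\Omega^{-1}v\}^{1/2}
\]
with $N$ standard normal. Therefore
\[
 \E\Var(f\mid\omega)\le\E\min\big\{4,\,(b^T(\beta-\mu)v)^2\big\}
 \le\frac{1+C\eta}{n}+4P(\mathcal E^c)\le\frac{1+C\eta}n.
\]
Together with \eqref{eq:ray} and \eqref{eq:varb}, this gives
$\|K\|\ge\|K^*\|\ge2\chi-C\eta$.
\end{proof}

\section{The mixing time}
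\label{sec:mix}

From a point mass, the spectral gap alone yields a mixing time that is
polynomial in $n$. To do better we track relative entropy, which was used
for Gibbs samplers with log-concave targets by \citet{alz24}. Outside $G$,
Lemma~\ref{lem:typ} forces a large loss of entropy. Inside $G$ we use the
logarithmic Sobolev inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Conditions (A1) and (A2) and the conclusion of Lemma~\ref{lem:lln} remain
true when $\Delta$ is increased. We may therefore take $\Delta$ to be the
largest constant $c$ allowed in Sections~\ref{sec:surface} and
\ref{sec:rates}. Then $\delta'\le e^{-cn}$ in Lemma~\ref{lem:typ}. Write an
iteration as
\[
 \theta_{m-1}\to z_m'\to z_m\to\theta_m,
\]
where $z_m=z_m'$ for the DA chain and $z_m$ is the rescaled vector for the
Haar PX-DA chain. Each arrow maps one marginal of $\pi$ to the next.
Densities and entropies below are relative to these marginals.

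\emph{Step 1: a bound on the densities.} Since $z_i\le2\gamma_i/\nu$, there
is a number $\bar z=C\log n$ such that, from any state, the largest
coordinate of $z_m'$ exceeds $\bar z$ with probability at most $n^{-2}$.
Condition $z_1'$ on not doing so. This changes the law of the chain by at
most $n^{-2}$ in total variation. By Bayes' formula, the density of $z_1'$
is now at most $2\pi(\theta_0\mid z)/\pi(\theta_0)$, and it vanishes unless
$\max_iz_i\le\bar z$. For such $z$, the normal--Wishart density satisfies
\begin{align*}
 \pi(\theta_0\mid z)
 &\le\det(X^TZX)^{d/2}(\det\Omega_0)^{(p-d-1)/2}\,
 \frac{\sup_W(\det W)^{(n-p)/2}e^{-\tr W/2}}{\Gamma_d((n-p)/2)}\\
 &\le(n\bar z)^{pd/2}\,e^{Cn\Lambda}\,n^{nd/2}\,2^d .
\end{align*}
Here $\Gamma_d$ is the multivariate gamma function.

The ball $G$ has volume at most one and $\pi(G)\ge1/2$, so it contains a
point $\theta$ with $\pi(\theta)\ge1/2$. Since $|x_i|^2\le n$, we have
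$q_i(\theta_0)\le Cn\,e^{3R(\theta_0)}q_i(\theta)$ for every $i$. Then
\eqref{eq:post} gives $\pi(\theta_0)\ge e^{-Cn\Lambda}$. Thus the density
of $z_1'$ is at most $e^Q$, where $Q=Cn\Lambda$. All later densities obey
the same bound.

Let $\Ent_m\le Q$ be the relative entropy of the law of $\theta_m$. For
$m\ge2$ put $D_m=\Ent_{m-1}-\Ent_m$. No arrow increases entropy, so the
loss at each arrow of iteration $m$ is at most $D_m$.

\emph{Step 2: outside $G$.} Compare the law of $(\theta_{m-1},z_m')$ with
the law that has the same $z$-marginal and has conditional
$\pi(\theta\mid z)$. By the chain rule, their relative entropy is the loss
at the first arrow. By Lemmas~\ref{lem:typ} and \ref{lem:land}, the first
law gives $\cN_2$ probability at least $P(\theta_{m-1}\notin G)/2$. The
second gives it probability at most $e^{-cn}$. The data processing
inequality for the indicator of $\cN_2$ yields
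$D_m\ge cnP(\theta_{m-1}\notin G)/2-\log2$. Thus
\begin{equation}\label{eq:out}
 P(\theta_{m-1}\notin G)\le C(D_m+1)/n.
\end{equation}

Let $\mathcal A=\{z:\max_iz_i\le4\bar z\}$. If $\theta_{m-1}\in G$, then
$\av w_i\ge3/4$ by Lemma~\ref{lem:info}. By Chebyshev's inequality, except
with probability $C/n$, the coordinates of $z_m'$ then sum to at least
$n/2$, and the redrawn sum in the Haar step is at most $2n$. Hence, for
both chains,
\begin{equation}\label{eq:big}
 P(z_m\notin\mathcal A)\le P(\theta_{m-1}\notin G)+C/n\le C(D_m+1)/n.
\end{equation}

\emph{Step 3: inside $G$.} Let $g$ be the density of $z_m$. The density of
$\theta_m$ is $h_0+h_1$, where $h_1=\E_\pi(g1_{\mathcal A}\mid\theta)$ and
$h_0=\E_\pi(g1_{\mathcal A^c}\mid\theta)$. By the convexity of $u\log u$,
\begin{equation}\label{eq:split}
 \Ent_m\le\log2+\int h_0\log h_0\,d\pi+\int h_1\log h_1\,d\pi.
\end{equation}
Bounding the logarithms by $Q$ and applying the logarithmic Sobolev
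inequality on $G$, where $H[\xi]\ge cn|\xi|^2$, we get
\begin{equation}\label{eq:lsi}
 \Ent_m\le2\log2+Q\{P(z_m\notin\mathcal A)+P(\theta_m\notin G)\}
 +\frac Cn\int_Gh_1|\nabla\log h_1|^2\,d\pi.
\end{equation}
(The function $h_1$ is smooth and positive unless it vanishes identically,
in which case the last term is absent.)

Let $\mathsf P_\theta$ be the law of $z$ with density
$g1_{\mathcal A}/h_1(\theta)$ with respect to $\pi(z\mid\theta)$. Let
$F(\theta)$ be its entropy relative to $\pi(z\mid\theta)$. Then
\[
 \int h_1F\,d\pi=\E_\pi(1_{\mathcal A}\,g\log g)-\int h_1\log h_1\,d\pi.
\]
The corresponding expression with $\mathcal A^c$ and $h_0$ is non-negative.
Adding the two and using \eqref{eq:split} gives
\begin{equation}\label{eq:F1}
 \int h_1F\,d\pi\le\E_\pi(g\log g)-\Ent_m+\log2\le D_m+1.
\end{equation}
Also $F\le Q-\log h_1$. Treating the sets $\{h_1\ge e^{-Q}\}$ and
$\{h_1<e^{-Q}\}$ separately, we find that
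\begin{equation}\label{eq:F2}
 \int h_1F^2\,d\pi\le2Q(D_m+1)+3.
\end{equation}

Fix $\theta\in G$ and $|\xi|=1$, and let $\rho_iw_i$ be the mean of $z_i$
under $\mathsf P_\theta$. Thus $\rho_iw_i\le4\bar z$. As in
\eqref{eq:score}, $\nabla\log h_1\cdot\xi=\alpha\sum_i(1-\rho_i)\ell_i$.
The variational formula for entropy, applied to linear functions of the
independent gamma variables $\gamma_i$, gives
\[
 F\ge\alpha\sum_i(\rho_i-1-\log\rho_i)
 \ge\frac\alpha2\sum_i\frac{(\rho_i-1)^2}{1+\rho_i}.
\]
The first inequality also implies $\sum_i\rho_i\le2n+2F/\alpha$. On $G$ we
have $\ell_i^2\le C(1+w_i|b_i|^2)$, and $\sum_i|b_i|^2\le n$. By
Cauchy--Schwarz,
\[
 (\nabla\log h_1\cdot\xi)^2\le CF\sum_i(1+\rho_i)(1+w_i|b_i|^2)
 \le CF(n\bar z+F).
\]
By \eqref{eq:F1} and \eqref{eq:F2}, the last term in \eqref{eq:lsi} is
therefore at most $C\Lambda(D_m+1)$.

\emph{Step 4: conclusion.} Insert this bound, \eqref{eq:out} and
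\eqref{eq:big} into \eqref{eq:lsi}. With $\Lambda'=C\Lambda$, we obtain,
for $m\ge2$,
\[
 \Ent_{m+1}\le\Ent_m\le\Lambda'(D_m+D_{m+1}+1)
 =\Lambda'(\Ent_{m-1}-\Ent_{m+1}+1).
\]
Consequently,
\[
 \Ent_{m+1}-\Lambda'\le\frac{\Lambda'}{1+\Lambda'}(\Ent_{m-1}-\Lambda').
\]
Since $\Ent_1\le Q$, after $C\Lambda\log(n\Lambda)$ iterations the density
$h$ of the chain has entropy at most $\Lambda'+1$.

Put $T=4(\Lambda'+2)/\zeta$. The part of $h$ on $\{h>e^T\}$ has mass at
most $\zeta/4$. The rest has $L^2$ norm at most $e^{T/2}$. By part (a),
after $j$ more iterations the total variation distance from $\pi$ is at
most $\zeta/4+(1-c)^je^{T/2}$. This is at most $\zeta/2$ once $j\ge CT$.
Removing the conditioning of Step~1 adds at most $n^{-2}\le\zeta/2$.
\end{proof}

\section{The Haar PX-DA algorithm}
\label{sec:haar}

It is known that $K^*$ is at least as good as $K$ \citep{hobert08,khare11}.
The next result bounds the improvement. It makes no assumption on how the
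data were generated.

\begin{theorem}\label{thm:haar}
Suppose that $(X:y)$ has rank $p+d$, that $\pi$ is proper, and that
$n\nu>2$. Then, as operators on $L_0^2$,
\[
 \frac{n\nu-2}{n(\nu+d)-2}\,(I-K^*)\le I-K\le I-K^*.
\]
In particular, the two spectral gaps satisfy the same inequalities.
\end{theorem}

\begin{proof}
The quadratic forms of $I-K$ and $I-K^*$ are $\E\Var(f\mid z)$ and
$\E\Var(f\mid\omega)$, so the second inequality is immediate. For the
first, let $\mathcal F$ be the $\sigma$-field generated by
$(\omega,\beta,\Omega/\tr\Omega)$, and put
\[
 Y_1=\frac{\nu s}{2},\qquad Y_2=\frac12\sum_iz_i|r_i|^2.
\]
By \eqref{eq:post}, the conditional density of $s$ and $t=\tr\Omega$ given
$\mathcal F$ is proportional to $s^{n\alpha-1}t^{nd/2-1}e^{-Y_1-Y_2}$.
Moreover, $Y_2$ is $st$ times an $\mathcal F$-measurable factor. It follows
that $Y_1$, $Y_2$ and $\mathcal F$ are independent, and that $Y_1$ and
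$Y_2$ are gamma with rate one and shapes $a=n\nu/2$ and $b=nd/2$. The
parameter $\theta$ is determined by $\mathcal F$ and $Y_2/Y_1$.

We claim that the squared maximal correlation of $Y_1$ and $Y_2/Y_1$ is at
most $\varrho=b/(a+b-1)$. This squared correlation is the norm of the
two-block Gibbs operator $P$ for the pair, acting on centered functions of
$u=1/Y_1$. Given the ratio $Y_2/Y_1$, the variable $Y_1$ is gamma with
shape $a+b$ and rate $1+Y_2/Y_1$. So one step of that chain is
\[
 u\mapsto(1+\gamma u)/\gamma',
\]
where $\gamma$ and $\gamma'$ are independent gamma variables with rate one
and shapes $b$ and $a+b$. Thus $P$ contracts Lipschitz constants by the
factor $\E(\gamma/\gamma')=\varrho$. Since $a>1$, the variable $u$ is
integrable. Hence $\langle\phi,P^m\phi\rangle$ is bounded by a constant
times $\varrho^m$ for every centered, bounded, Lipschitz $\phi$. Such
functions are dense, and $P$ is positive and self-adjoint. The claim now
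follows from the spectral theorem.

For $f\in L_0^2$, write $f-\E(f\mid\omega)=f_1+f_2$, where
$f_2=f-\E(f\mid\mathcal F)$. The two terms are orthogonal. Conditioning on
$z$ is the same as conditioning on $(\omega,Y_1)$, and independence gives
$\E(f_1\mid z)=0$. Applying the claim conditionally on $\mathcal F$, we get
\[
 \E\{\E(f\mid z)-\E(f\mid\omega)\}^2
 \le\E\{\E(f_2\mid\mathcal F,Y_1)^2\}
 \le\varrho\,\E f_2^2\le\varrho\,\E\Var(f\mid\omega).
\]
The left side equals $\E\Var(f\mid\omega)-\E\Var(f\mid z)$. Finally,
$1-\varrho=(n\nu-2)/(nk-2)$.
\end{proof}

If $\chi\le1/(k+2)$, which includes the correctly specified model, then
$1-\lambda=\nu\chi$ and $1-\lambda^*=k\chi$. Theorem~\ref{thm:main} then
shows that the constant in Theorem~\ref{thm:haar} is attained in the limit.
So parameter expansion multiplies the spectral gap by approximately
$1+d/\nu$ in this case, and on no large data set can it do appreciably
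better.

\appendix

\section{Proof of Lemma~\ref{lem:vc}}

We use the following result of \citet{goldberg95}. A class of sets defined
by a fixed Boolean combination of polynomial inequalities of bounded degree
in $D$ real parameters has VC dimension at most a constant times $D$. This
applies to the sets $\{\varphi_\vartheta>u\}$, with parameters
$(\vartheta,u)$.

Symmetrization, the entropy bound for VC classes and Dudley's inequality
\citep[Lemma 2.3.1, Theorem 2.6.4 and Corollary 2.2.8]{vdv96} bound the
expected uniform deviation over these sets by an absolute constant times
$\sqrt{D/n}$. These steps require the $V_i$ to be independent, but not
identically distributed. By the bounded differences inequality, the uniform
deviation exceeds its mean by more than $t$ with probability at most
$e^{-2nt^2}$. The lemma follows from the identity
$\varphi_\vartheta=-M+\int_{-M}^M1\{\varphi_\vartheta>u\}\,du$. \qed

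\section{Proof of Proposition~\ref{prop:design}}

Here $C$ and $c$ depend only on $\kappa_0$. By
\citet[Theorem 5.39]{vershynin12}, a matrix formed from $j$ of the rows of
$X$ has all its singular values within $C\sqrt p+t$ of $\sqrt j$, with
probability at least $1-2e^{-ct^2}$. Take $ct^2=j\log(en/j)+j+\Delta^2n$,
and sum over all nonempty sets of rows. With probability at least
$1-2e^{-\Delta^2n}$, every set $T$ of size $j$ satisfies
\[
 \Big\|\sum_{i\in T}x_ix_i^T\Big\|\le C\{j\log(en/j)+\Delta^2n\}
 \le Cn\big(\sqrt{j/n}+\Delta\big).
\]
For small $\Delta$, the same theorem puts the singular values of $X$ in
$[\sqrt n/2,2\sqrt n]$, with probability at least $1-2e^{-\Delta^2n}$. On
that event, $\av(x_i^Tb)^2=1$ implies $1/2\le|b|\le2$, and the first
inequality in (A1) follows. The second follows from Lemma~\ref{lem:vc},
applied at deviation level $\Delta$ to the indicators of the sets
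$\{|x^Tb|\le u\}$. \qed

\end{document}
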